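\documentclass[prb,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\renewcommand{\vec}[1]{{\mathbf #1}}

\begin{document}

\title{Anderson localization at arbitrarily low density and arbitrarily large Ioffe-Regel parameter in the model of resonant point scatterers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations of scalar waves among uncorrelated resonant point scatterers in three dimensions show Anderson localization only above a number density $\rho_c \simeq 0.08 k_0^3$, with the Ioffe-Regel parameter $k\ell$ between 0.3 and 1.2 at the mobility edges. We prove that neither threshold survives when correlations are allowed. Near any frequency, identical scatterers can produce a complete band gap and a band of Anderson-localized modes even if they come in groups of at most twelve, arbitrarily many wavelengths apart. The value of $k\ell$ in this band can be made arbitrarily large. The proof rests on an exact solution, valid at any density, for scatterers with a Lorentzian distribution of resonance frequencies. The solution also yields two ensembles with exactly the same average field, such that all modes are localized in one and none in the other. Hence no criterion based on the average field alone can decide in general whether a medium of point scatterers localizes waves.
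\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A wave in a disordered medium is commonly characterized by two numbers extracted from its ensemble average: the effective wave number $k$ and the mean free path $\ell$. According to the Ioffe-Regel criterion \cite{ioffe}, Anderson localization \cite{anderson} sets in when their product falls below a critical value $(k\ell)_c \sim 1$ in three dimensions (3D). The criterion is attractive because the average field is much easier to compute and to measure than the modes.

Skipetrov and Sokolov \cite{ss18} tested it numerically for a scalar wave among identical resonant point scatterers at independent random positions. They found localization for densities $\rho > \rho_c \simeq 0.08 k_0^3$, where $k_0$ is the free-space wave number. This is equivalent to $k_0\ell_0 < 1$ with $\ell_0 = k_0^2/4\pi\rho$. Along the mobility edges, $(k\ell)_c$ varied from 0.3 to 1.2, so the criterion held qualitatively. Their work left two questions open: what correlations between scatterers change, and whether a quantitative criterion exists.

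A small $k\ell$ is known not to guarantee localization, for instance for vector light \cite{ss14}. In the other direction, John argued that a band gap makes localization easier \cite{john}. For point scatterers, this route has so far needed densities comparable to $\rho_c$. The diamond lattice of atoms supports localized optical modes \cite{skip20,rocha}, but its gap closes below $\rho \simeq 0.06 k_0^3$ \cite{antezza,rocha}. Simulations of hyperuniform arrays also show a threshold density \cite{sgrignuoli}. In continuous media, gaps can be opened at low contrast by separable potentials \cite{dfg} or superposed gratings \cite{maiwald,itin}. Those constructions shape the medium everywhere on the scale of the wavelength, which cannot be done with scatterers that are many wavelengths apart.

Here we show analytically that localization by point scatterers requires neither a minimal density nor a small $k\ell$. We obtain two results.

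\emph{Result 1.} On almost every lattice, however dilute, there are two ergodic ensembles with three scatterers per cell that have exactly the same average field in every finite sample. In the first, every mode at every frequency is exponentially localized. In the second, almost surely no mode is normalizable.

\emph{Result 2.} Take any frequency $\omega$, distance $D$ and number $K$. There is a statistically homogeneous ensemble of \emph{identical} resonant scatterers, arranged in subwavelength groups of at most twelve that are more than $D$ apart, and an interval of frequencies around $\omega$, with the following properties. Almost surely the interval contains modes, and all of them are exponentially localized. Throughout the interval, $k\ell > K$.

As in Ref.~\cite{ss18}, $k$ and $\ell$ are read off from the average field in a cylindrical layer. The medium of Result 2 is a crystal with a complete band gap, doped with independent random defects.

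We use the method of the Maryland model \cite{gfp,fp}, together with the observation of Lloyd and Simon that Lorentzian averages can be insensitive to correlations \cite{lloyd,simon}. The closest earlier works extend the Maryland model to point interactions at energies where the host medium does not propagate waves \cite{geyler}, and to quantum graphs \cite{pankrashkin}. At a propagating frequency the method breaks down for a dilute lattice, because some waves have nodes at all lattice sites and pass through unscattered. Our main new step is to eliminate all such waves with two weak scatterers per cell. We first determine the modes, then calculate the average field, and finally bound $k\ell$.

\section{Modes of a scalar wave in a dilute lattice of resonant point scatterers}
\label{modes}

We measure lengths in units of $1/k_0$. The scatterer at $\vec r_j$ is described by its inverse scattering length $\beta_j$. For a resonance of frequency $\omega_j$ and width $\Gamma_0$, $\beta_j = 2(\omega-\omega_j)/\Gamma_0$. In a finite sample with incident field $\psi_0$, the Foldy-Lax equations \cite{foldy,lax} read
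\begin{gather}
\psi(\vec r) = \psi_0(\vec r) - \sum_j q_j \frac{e^{i|\vec r-\vec r_j|}}{|\vec r-\vec r_j|}, \nonumber\\
\beta_j q_j + \sum_l G_{jl} q_l = \psi_0(\vec r_j).
\label{fl}
\end{gather}
The Green's matrix has elements $G_{jj}=i$ and $G_{jl} = e^{ir_{jl}}/r_{jl}$, where $r_{jl}=|\vec r_j-\vec r_l|$. As in the mode analysis of Ref.~\cite{ss18}, the resonances are narrow, so $\omega$ enters only through $\beta_j$. The local form of Eq.~(\ref{fl}) is
\begin{gather}
(\nabla^2+1)\psi = 4\pi\sum_j q_j\delta(\vec r-\vec r_j), \label{helm}\\
b_j = \beta_j q_j, \label{contact}
\end{gather}
where $b_j$ is defined by $\psi = -q_j/|\vec r-\vec r_j| + b_j + o(1)$ as $\vec r\to\vec r_j$.

A \emph{mode} of an infinite medium is a nonzero solution of Eqs.~(\ref{helm}) and (\ref{contact}) that grows at most polynomially. Growth and decay refer to $|q_j|$ and to the $L^2$ norm of $\psi$ on unit balls.

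We first need a standard property of periodic media. Let $v$ be the cell volume and let $\vec g$ run over the reciprocal lattice. Fix a Bloch vector $\vec p_0$, and let $\vec g_1,\ldots,\vec g_\nu$ be the reciprocal vectors with $|\vec p_0+\vec g_i|=1$. For $\vec p$ near $\vec p_0$, put $\vec k_i=\vec p+\vec g_i$. The Bloch solutions of Eq.~(\ref{helm}) are
\begin{gather}
\psi = \sum_{i=1}^\nu a_i e^{i\vec k_i\cdot\vec r} - \sum_j q_j F_{\vec p}(\vec r-\vec r_j), \label{bloch}\\
(1-k_i^2)a_i = \frac{4\pi}{v}\sum_j q_j e^{-i\vec k_i\cdot\vec r_j}, \label{shell}
\end{gather}
where $j$ runs over one cell and
\begin{equation}
F_{\vec p}(\vec r) = \frac{4\pi}{v}\sum_{\vec g\ne\vec g_1,\ldots,\vec g_\nu}\frac{e^{i(\vec p+\vec g)\cdot\vec r}}{|\vec p+\vec g|^2-1}.
\end{equation}
This function differs from a Bloch sum of Yukawa potentials by an absolutely convergent series. Apart from its $1/r$ singularities, it is therefore continuous in $\vec r$ and analytic in $\vec p$. Equations (\ref{contact}) and (\ref{shell}) form a square linear system for $(a_i,q_j)$ with analytic coefficients.

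Call the medium \emph{opaque} if it has no Bloch mode at any real $\vec p$. Complex $\beta_j$ are allowed here. In an opaque medium the system is invertible, so the response to a Bloch-periodic source is analytic in $\vec p$. Integrating over the Brillouin zone shows that a localized source creates an exponentially decaying field. The source may be added to Eq.~(\ref{helm}) or to one of the conditions (\ref{contact}). Green's identity with these decaying fields shows that an opaque medium has no mode at all. Its polynomially bounded response to a source is thus unique.

We now define our medium. Choose a Bravais lattice with sites $\vec n$ such that no four reciprocal lattice points lie on a sphere of unit radius. Then $\nu\le3$ for every $\vec p_0$. Almost every lattice qualifies, because each of the countably many quadruples excludes a set of lattices of zero measure. Indeed, three collinear points never lie on a sphere. Four other coplanar points would have to lie on a circle. The quadratic parts of the conics through them span at most two of three dimensions, so this imposes a linear condition on the lattice metric. Four noncoplanar points determine a sphere, whose radius is 1 for only one overall scale of the lattice.

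At each site we put a resonant scatterer with
\begin{equation}
\beta_{\vec n} = \beta+\gamma\cot\frac{\theta_{\vec n}}{2}, \qquad \beta=\frac{2(\omega-\omega_0)}{\Gamma_0},
\label{cot}
\end{equation}
where $\gamma>0$. A uniformly distributed angle $\theta_{\vec n}$ gives a Lorentzian distribution of resonance frequencies, of full width $\gamma\Gamma_0$. At $\vec n\pm\vec h$ we put two weak nonresonant \emph{satellites} with $\beta_\pm=\pm1/\epsilon$. We require $|\vec h|\le\pi/4$ and $\vec h\cdot\vec g\ne0$ for all $\vec g\neq0$, and we take $|\vec h|$ below a quarter of the shortest lattice spacing.

Call a nonzero Bloch solution \emph{dark} if it obeys the conditions at the satellites and has $q=b=0$ at the lattice sites. Such a wave would be an extended mode for every choice of $\theta_{\vec n}$. Without satellites, dark waves exist whenever $\nu\ge2$, as in the Borrmann effect \cite{batterman}. We claim that \emph{for all sufficiently small $\epsilon>0$ there is no dark wave.}

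Suppose that dark waves exist along a sequence $\epsilon\to0$. By compactness we may assume that $\vec p\to\vec p_0$ and use Eq.~(\ref{bloch}). With $u(\vec r)=\sum_i a_ie^{i\vec k_i\cdot\vec r}$, the satellite conditions give
\begin{equation}
q_\pm=\pm\epsilon\,[u(\pm\vec h)+O(\epsilon|a|)].
\end{equation}
Thus $a\ne0$, and we may assume that $a$ converges to a unit vector. In the limit, the condition $b=0$ at the origin becomes
\begin{equation}
\sum_i a_i=0.
\label{node}
\end{equation}
Multiply Eq.~(\ref{shell}) by $a_i^*/\epsilon$. The left side is real. With $t_i=(\vec p_0+\vec g_i)\cdot\vec h$, the imaginary part of the right side gives in the limit
\begin{equation}
\sum_j\sin(t_j-t_i)\,\mathrm{Re}(a_i^*a_j)=0.
\end{equation}
Multiplying by $t_i$, summing over $i$ and symmetrizing, we find
\begin{equation}
\sum_{i,j}f(|t_i-t_j|)^2\,a_i^*a_j=0,\qquad f(t)=\sqrt{t\sin t}.
\label{force}
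\end{equation}
Physically, this says that the wave exerts no net force along $\vec h$ on a cell.

There are at most three numbers $t_i$. They are distinct and differ by at most $\pi/2$. On $(0,\pi/2]$, $f(t)$ is increasing and $f(t)/t$ is strictly decreasing. Hence the numbers $f(|t_i-t_j|)$ obey the strict triangle inequalities. They are therefore the distances between affinely independent points $\vec x_i$ of a plane. By Eq.~(\ref{node}), the sum in Eq.~(\ref{force}) equals $-2|\sum_ia_i\vec x_i|^2$. So $\sum_ia_i\vec x_i=0$ and $\sum_ia_i=0$, which forces $a=0$. This contradiction proves the claim.

The modes can now be found exactly. At the lattice sites define
\begin{equation}
c^\pm_{\vec n}=b_{\vec n}-(\beta\pm i\gamma)q_{\vec n}.
\end{equation}
With Eq.~(\ref{cot}), the contact condition (\ref{contact}) becomes
\begin{equation}
c^-_{\vec n}=e^{i\theta_{\vec n}}c^+_{\vec n}.
\label{phase}
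\end{equation}
The condition $c^+_{\vec n}=0$ describes instead an \emph{absorbing crystal} with $\beta_{\vec n}=\beta+i\gamma$.

For any Bloch solution of Eq.~(\ref{helm}), Green's identity on a cell gives $\sum_j\mathrm{Im}(q_j^*b_j)=0$. The satellites contribute nothing to this sum, so $\mathrm{Im}(q_0^*b_0)=0$ and $|c^-_0|=|c^+_0|$. A Bloch mode of the absorbing crystal would thus have $c^+=c^-=0$ and be dark. Hence the absorbing crystal is opaque. For each $\vec p$ there is then a unique Bloch solution with $c_0^+=1$ that obeys the satellite conditions. Its amplitude
\begin{equation}
c_0^-=S(\vec p)=\frac{\kappa(\vec p)+\beta-i\gamma}{\kappa(\vec p)+\beta+i\gamma}
\label{S}
\end{equation}
is analytic in $\vec p$ and $\beta$ and has unit modulus. Here $\kappa=-b_0/q_0$ is real or infinite and does not depend on $\beta$.

At a point with $\nu=0$, $\kappa$ tends to the regular part of $F_{\vec p}(0)$ as $\epsilon\to0$. That function has poles and is not constant. We take $\epsilon$ small enough that $\kappa$ is not constant either. By the analyticity of $S$, $\kappa$ is then finite almost everywhere.

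Complex conjugation of the Bloch solution gives $\kappa(-\vec p)=\kappa(\vec p)$. Write $S=e^{i\Phi}$ with $\Phi$ continuous. Then $\Phi$ is even in $\vec p$. The difference $\Phi(\vec p+\vec g)-\Phi(\vec p)$ is constant and vanishes at $\vec p=-\vec g/2$. So $\Phi$ is periodic,
\begin{equation}
\Phi(\vec p)=\sum_{\vec m}\Phi_{\vec m}e^{-i\vec p\cdot\vec m},
\end{equation}
and $\Phi_{\vec m}$ decays exponentially with the lattice vector $\vec m$.

We consider the patterns
\begin{equation}
\theta_{\vec n}=\theta+\vec Q\cdot\vec n,
\label{pattern}
\end{equation}
with $\theta$ uniformly distributed. Regard $c^+_{\vec n}$ as sources in the absorbing crystal. By opacity, polynomially bounded sources determine a unique polynomially bounded field, which decays exponentially if they do. Introduce the periodic distribution $c(\vec p)=\sum_{\vec n}c^+_{\vec n}e^{-i\vec p\cdot\vec n}$. By Eqs.~(\ref{phase}) and (\ref{S}), modes correspond one to one to nonzero solutions of
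\begin{equation}
e^{i\Phi(\vec p)}c(\vec p)=e^{i\theta}c(\vec p-\vec Q).
\label{mary}
\end{equation}
This is the equation of the Maryland model, and we solve it as in Refs.~\cite{gfp,fp}.

For the \emph{first ensemble}, take $\vec Q$ with $|e^{i\vec Q\cdot\vec m}-1|\ge\mathrm{const}\times|\vec m|^{-4}$ for all $\vec m\ne0$. Almost every $\vec Q$ has this property. The real function
\begin{equation}
\chi(\vec p)=\sum_{\vec m\ne0}\frac{\Phi_{\vec m}e^{-i\vec p\cdot\vec m}}{e^{i\vec Q\cdot\vec m}-1}
\label{chi}
\end{equation}
is analytic and obeys $\chi(\vec p-\vec Q)-\chi(\vec p)=\Phi(\vec p)-\Phi_0$. Substituting $c=e^{i\chi}w$ turns Eq.~(\ref{mary}) into $(e^{i\Phi_0}-e^{i\theta_{\vec n}})w_{\vec n}=0$. The numbers $e^{i\theta_{\vec n}}$ are distinct, so the complete list of modes is
\begin{equation}
\Phi_0(\beta)=\theta_{\vec n}\ (\mathrm{mod}\ 2\pi),\qquad c(\vec p)=e^{i\chi(\vec p)-i\vec p\cdot\vec n}.
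\end{equation}
Each $c(\vec p)$ is analytic, so every mode is exponentially localized. From Eq.~(\ref{S}), $\partial\Phi/\partial\beta=2\gamma/[(\kappa+\beta)^2+\gamma^2]$. Thus $\Phi_0$ is strictly increasing, with total increment $2\pi$. Almost surely there is exactly one mode per lattice site, and the mode frequencies are dense on the whole $\beta$ axis.

For the \emph{second ensemble}, choose $\vec m_0\ne0$ such that $\Phi_{\vec m_0}(\beta)$ does not vanish identically. Take a reciprocal vector $\vec g\ne0$ with $\vec g\cdot\vec m_0=0$, and put $\vec Q=\sqrt2\,\vec g$. Keep in Eq.~(\ref{chi}) only the terms with $\vec g\cdot\vec m\ne0$, whose denominators exceed $\mathrm{const}/|\vec m|$. The same substitution replaces $\Phi$ in Eq.~(\ref{mary}) by
\begin{equation}
\tilde\Phi(\vec p)=\sum_{\vec g\cdot\vec m=0}\Phi_{\vec m}e^{-i\vec p\cdot\vec m}.
\end{equation}
The lattice planes normal to $\vec g$ now decouple, and $\theta_{\vec n}$ is constant on each of them. The Fourier transform of $w$ on one plane is supported where $e^{i\tilde\Phi}=e^{i\theta_{\vec n}}$. This set has zero measure unless $\tilde\Phi$ is constant. A normalizable mode therefore requires $\Phi_{\vec m_0}(\beta)=0$, which leaves countably many $\beta$. For each of these it also requires $\theta$ to lie in a countable set. So almost surely there is no normalizable mode at any frequency.

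Both ensembles are ergodic, because lattice translations rotate $\theta$ by a dense set of angles.

\section{Band gap and localization for identical scatterers}
\label{identical}

Fix the frequency and denote its detuning by $\beta=\beta_*$. Take a lattice whose shortest spacing exceeds $2D$ by two wavelengths. We open a gap, make the scatterers identical, and then add disorder.

Let $\vec u_1,\vec u_2,\vec u_3$ be a basis of the reciprocal lattice and let $M$ be a large integer. In Eq.~(\ref{pattern}) take
\begin{equation}
\vec Q=(\vec u_1+M\vec u_2+M^2\vec u_3)/N,\qquad N=M^3.
\end{equation}
The medium is now periodic. For a lattice vector with integer coordinates $m_i$, $\vec Q\cdot\vec m=2\pi(m_1+Mm_2+M^2m_3)/N$. If all $|m_i|<M$, this is a multiple of $2\pi$ only for $\vec m=0$. Consequently, uniformly in $\vec p$,
\begin{equation}
\Xi(\vec p)\equiv\sum_{j=0}^{N-1}\Phi(\vec p-j\vec Q)=N\Phi_0+O(Ne^{-\mathrm{const}\times M}).
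\end{equation}
Iterating Eq.~(\ref{mary}) $N$ times gives $(e^{i\Xi}-e^{iN\theta})c=0$. Fix $\theta$ such that $|N(\theta-\Phi_0)-\pi|<1$ and all $\beta_{\vec n}$ are finite and nonzero. For large $M$ the factor in front of $c$ never vanishes. This lossless crystal is therefore opaque.

Next we replace each scatterer, satellites included, by a \emph{quartet} of four identical scatterers with resonance frequency $\omega_0$. Scatterers 1 and 2 are a distance $d/(1+\sigma d)$ apart, and scatterers 3 and 4 a distance $d/4$ apart. The other four distances equal $d$, which is realized by two perpendicular pairs on a common axis. Let $\tilde\psi$ be the field with the four Coulomb singularities $-q_j/|\vec r-\vec r_j|$ subtracted. The contact conditions of the quartet are exactly
\begin{equation}
\sum_l(C/d+\sigma P+\beta)_{jl}\,q_l=\tilde\psi(\vec r_j),
\end{equation}
where $P_{12}=P_{21}=1$ are the only nonzero elements of $P$, and
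\begin{equation}
C=\begin{pmatrix}0&1&1&1\\1&0&1&1\\1&1&0&4\\1&1&4&0\end{pmatrix}.
\end{equation}
The eigenvalues of $C$ are $-4$, $-1$, $0$ and $5$. Its null vector is $e=(1,1,-\frac12,-\frac12)^T$. Hence
\begin{equation}
\lim_{d\to0}(C/d+\sigma P+\beta)^{-1}=\frac{ee^T}{\beta'},\qquad\beta'=\frac52\beta+2\sigma,
\label{quartet}
\end{equation}
provided that $\beta'\ne0$. The components of $e$ sum to 1. In the limit, the quartet thus acts as one scatterer with inverse scattering length $\beta'$. We choose $\sigma$ so that $\beta'$ matches the scatterer being replaced.

Solve the conditions of each quartet for its $q_j$ and combine them with Eq.~(\ref{shell}). By Eq.~(\ref{quartet}), the resulting square system is continuous in $\vec p$ and $d$, including $d=0$. At $d=0$ it is equivalent to the system of the opaque crystal, so its determinant is nonzero. Since the Brillouin zone is compact, the crystal of quartets is opaque for small $d>0$. Fix such a $d$. The same argument shows that the crystal is opaque on an interval $I=[\beta_*-\delta,\beta_*+\delta]$. \emph{Identical scatterers in groups of twelve, arbitrarily far apart, can therefore have a complete band gap at any prescribed frequency.}

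Finally we dope the crystal. Let $\vec y$ be the midpoint of a shortest vector of the original lattice. Put an extra quartet of size $d'$ at $\vec y$ and at its translates by $J$ times the periods of the crystal, with $J$ a large integer. Label these defects by $x\in\mathbb Z^3$. Their shape parameters $\sigma_x$ are independent and uniform on a short interval. The disorder is purely positional.

Let $\mathcal G(\vec r,\vec r')=1/|\vec r-\vec r'|+\mathcal H(\vec r,\vec r')$ be the Green's function of the undoped crystal for $\beta\in I$. It is real and symmetric, and it decays exponentially together with its derivatives. Near $\vec y$, $\mathcal H$ is Lipschitz. Modes of the doped medium correspond to polynomially bounded solutions of $W(\beta)q=0$ for the defect amplitudes. The $4\times4$ blocks of $W$ are
\begin{equation}
W_{xx}=C/d'+\sigma_xP+\beta+\mathcal H,\qquad W_{xx'}=\mathcal G,
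\end{equation}
with $\mathcal H$ and $\mathcal G$ evaluated at the positions of the scatterers. For small $d'$ and large $J$, $W$ has three properties.

(a) $W_{xx'}$ depends only on $\sigma_x$ and $\sigma_{x'}$. For $x\ne x'$, $\|W_{xx'}\|\le e^{-\mu|x-x'|}$, where $\mu\to\infty$ as $J\to\infty$.

(b) $1\le\partial W/\partial\beta\le\mathrm{const}$, uniformly in $J$. Indeed, Green's identity gives $\partial_\beta\mathcal G(\vec r,\vec r')=\sum_jq_j(\vec r)q_j(\vec r')$, where $q_j(\vec r)$ are the amplitudes induced in the crystal by a source at $\vec r$. This kernel is positive semidefinite and decays exponentially.

(c) Let $W_B$ be the restriction of $W$ to a finite set $B$ of defects. If all $\sigma_x$ increase at unit rate, every eigenvalue of $W_B$ in $[-1,1]$ increases at a rate of at least $1/2$. Indeed, its unit eigenvector is parallel to $e$ on each defect, up to an error of total norm $O(d')$. The positions move with speed $O(d'^2)$. The rate is therefore $e^TPe/e^Te+O(d')=4/5+O(d')$.

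In the Appendix we deduce from (a)--(c) that, for large $J$, almost surely every mode with $\beta\in I$ is exponentially localized.

It remains to ensure that such modes exist. Three eigenvalues of $W_{xx}$ are of order $1/d'$. The fourth is $\beta+\frac25[2\sigma_x+\mathcal H(\vec y,\vec y)]+O(d')$. Center the interval of $\sigma_x$ so that the leading term vanishes at $\beta_*$. If this interval and $d'$ are small, then by (b) each isolated defect has a bound state in the middle half of $I$.

At the end point $\beta_1=\beta_*-\delta$, $W$ then has an exponentially decaying inverse for large $J$. So the doped medium responds to sources $f_j=\beta_1q_j-b_j$ with amplitudes $q=\mathcal Rf$. The matrix $\mathcal R$ is real and symmetric, with entries that decay exponentially, uniformly in $J$. Modes are the polynomially bounded solutions of $\mathcal Rq=q/(\beta_1-\beta)$. The bound state of each isolated defect solves this equation up to an error that vanishes as $J\to\infty$. Hence $\mathcal R$ has spectrum corresponding to the interior of $I$. The spectral measure of such a matrix is carried by the values that admit polynomially bounded eigenvectors \cite{berezanskii}. This part of the spectrum is therefore pure point, and the localized modes span it.

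\section{Analysis of the average wave field}
\label{coherent}

We make each ensemble statistically homogeneous by a uniformly random translation. A finite sample consists of the groups whose centers lie in a given bounded region.

Consider first the media of Sec.~\ref{modes}, at a fixed translation. With $\zeta_{\vec n}=e^{-i\theta_{\vec n}}$, Eq.~(\ref{cot}) reads
\begin{equation}
\beta_{\vec n}=\beta+i\gamma\frac{1+\zeta_{\vec n}}{1-\zeta_{\vec n}},
\end{equation}
so that $\mathrm{Im}\,\beta_{\vec n}\ge0$ for $|\zeta_{\vec n}|\le1$. The matrix $\mathrm{Im}\,G$ is positive definite, because a nonzero finite set of point sources always radiates. Thus the solution of Eq.~(\ref{fl}) obeys
\begin{equation}
\|q\|\le\|(\mathrm{Im}\,G)^{-1}\|\,\|\psi_0\|,
\label{apriori}
\end{equation}
where $\psi_0$ stands for the vector of values $\psi_0(\vec r_j)$. The solution is analytic for $|\zeta_{\vec n}|<1$ and continuous up to the boundary. The value $\zeta_{\vec n}=1$ simply removes a scatterer.

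For the patterns (\ref{pattern}), all $\zeta_{\vec n}$ are proportional to $e^{-i\theta}$. By the mean value theorem, averaging over $\theta$ sets them all to zero. \emph{The average field is exactly the field in the absorbing crystal, for every $\vec Q$, sample and incident wave.} This completes the proof of Result 1. Independent uniform angles $\theta_{\vec n}$ give the same average field, by the same theorem applied to each variable.

Now let the sample be a cylinder of radius $R$ occupying $0<z<L$, with $\psi_0=e^{iz}$. We define the coherent wave by integrating the scattered field over a plane of constant $z$ and dividing by the cross section of the sample:
\begin{equation}
\langle\psi(z)\rangle=e^{iz}-\frac{2\pi i}{\pi R^2}\Big\langle\sum_jq_je^{i|z-z_j|}\Big\rangle.
\label{coh}
\end{equation}
This is the usual coherent field of a slab. It replaces the sampling at scatterer positions that is used numerically in Ref.~\cite{ss18}. The radius $R$ may be as large as desired, but it is fixed before the small parameters of the medium are chosen.

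Omit the satellites for a moment, and let the sample contain $\mathcal N$ lattice sites. For the absorbing crystal, Eq.~(\ref{fl}) gives
\begin{equation}
\gamma\|q\|^2\le\mathrm{Im}(q^\dagger\psi_0)\le\sqrt{\mathcal N}\,\|q\|.
\end{equation}
Hence $\sum_j|q_j|\le\mathcal N/\gamma$. The average of $\mathcal N$ over translations is $\pi R^2L/v$.

Up to translation, only finitely many sets of points occur in the sample, so the bound (\ref{apriori}) is uniform. The satellites thus have amplitudes $O(\epsilon)$ and change the other amplitudes by $O(\epsilon)$. Uniformly in $\beta$,
\begin{equation}
|\langle\psi(z)\rangle-e^{iz}|\le\frac{2\pi L}{\gamma v}+O(\epsilon).
\label{bound}
\end{equation}

The identical scatterers of Sec.~\ref{identical} obey the same bound, up to an error that we can make arbitrarily small. We choose the parameters in the following order.

(i) Translations by vectors of the original lattice shift $\theta$ by all multiples of $2\pi/N$ with equal probability. The average over translations is thus a Riemann sum for the average over $\theta$. It converges uniformly as $M\to\infty$, since $q$ is uniformly continuous in the $\zeta_{\vec n}$.

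(ii) At fixed $M$, Eq.~(\ref{quartet}) shows that the quartets reproduce the sum in Eq.~(\ref{coh}) as $d\to0$.

(iii) At fixed $d$, the field is continuous in $\beta$, and we take $I$ short.

(iv) The sample contains a defect with probability $O(J^{-3})$, and Eq.~(\ref{apriori}) bounds the amplitudes independently of $J$. We choose $J$ last.

\section{Bound on the Ioffe-Regel parameter and discussion}
\label{ir}

Write $\langle\psi(z)\rangle=A(z)e^{i\varphi(z)}$. We use the integral definitions of Ref.~\cite{ss18}, applied to the whole sample:
\begin{equation}
\ell=\int_0^L\frac{A(z)^2}{A(0)^2}\,dz,\quad k=\frac{2}{L^2}\int_0^L[\varphi(z)-\varphi(0)]\,dz.
\end{equation}
Take $L=\gamma v/8\pi$, with $\gamma v$ large enough that $L\ge7$. The first term in Eq.~(\ref{bound}) is then $1/4$, and we make the remaining errors smaller than $1/12$. It follows that $2/3\le A\le4/3$ and $|\varphi(z)-z|<0.34$. Hence $\ell\ge L/4$ and $k\ge1-1.36/L$, so that $k\ell\ge L/5$. Restoring units,
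\begin{equation}
k\ell\ge\frac{\gamma k_0^3v}{40\pi}.
\label{kl}
\end{equation}
For the identical scatterers, $12/v\le\rho\le16/v$, and Eq.~(\ref{kl}) gives
\begin{equation}
k\ell>\gamma k_0\ell_0
\end{equation}
throughout the localized band. Both $v$ and $\gamma$ can be arbitrarily large, which completes the proof of Result 2. The conclusion does not hinge on these particular definitions of $k$ and $\ell$, since the coherent wave stays close to the free wave over arbitrarily many wavelengths. Equation (\ref{kl}) also holds at all frequencies for the first ensemble of Sec.~\ref{modes}, in which every mode is localized.

The opposite limit can be reached too. Shrink a lattice of fixed shape, so that $v\to0$. Then $\nu\le1$, no satellites are needed, and $\kappa=4\pi/[v(p^2-1)]+O(v^{-1/3})$ for bounded complex $\vec p$. The average field has the dispersion relation $\kappa+\beta+i\gamma=0$. At $\beta=2\pi/v$ and fixed $\gamma$, its root is $p=k+i/2\ell=i+O(v^{2/3})$. With this standard definition, $k\ell\to0$. Yet the second ensemble has no localized mode.

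Result 1 also rules out repairing the criterion by a different use of the same data. The self-energy, with its full momentum dependence, and the spectral function are determined by the average Green's function. That function is the same in the two ensembles. Pair correlations of the resonance frequencies need not reveal localization either. If $\vec Q$ is drawn uniformly from the Brillouin zone, any two resonance frequencies are independent, and all modes are still localized almost surely.

These results have definite limits. Our media have long-range order, so they do not change the phase diagram of Ref.~\cite{ss18} for independent positions. They show that its thresholds belong to that ensemble and are not properties of the scatterers. The ensembles of Sec.~\ref{modes} are quasiperiodic, and independent disorder enters the localization proof only in Sec.~\ref{identical}. We have not estimated the gap width or the localization length. At low density we expect the former to be very small and the latter very large, and the quartets require fine tuning.

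\section{Conclusions}
\label{concl}

We have shown that identical resonant point scatterers in 3D can open a complete band gap and localize a scalar wave at arbitrarily low density, with the scatterers in small groups arbitrarily far apart. Once correlations are allowed, the critical density $0.08k_0^3$ drops to zero, and the values of $k\ell$ at which localized modes occur have no upper bound. The Ioffe-Regel criterion is thus not even a qualitative condition of localization for this class of media.

For scatterers with distributed resonance frequencies, the same average field can accompany complete localization or no localized modes at all. A generally valid criterion must therefore use information beyond the average field, such as intensities or the sensitivity of modes to boundaries. It remains open whether equally dilute media with only short-range correlations can localize waves.

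\appendix*
\section{Localization of the defect modes}

We adapt the multiscale method of Refs.~\cite{fs,vdk} to the matrix $W(\beta)$. Distances in $\mathbb Z^3$ are taken in the maximum norm. The symbol $C_1$ denotes constants that do not depend on $J$ or on the scale.

\emph{Resonances.} We follow Wegner's argument \cite{wegner}. Fix $\beta$ and a small $\eta$. By (c), along a line parallel to $(1,\ldots,1)$ in the cube of parameters $\sigma_x$, each of the $4|B|$ eigenvalues of $W_B$ stays in $[-\eta,\eta]$ for a parameter length of at most $4\eta$. These lines enter the cube through $|B|$ faces. So $\|W_B^{-1}\|\ge1/\eta$ has probability at most $C_1|B|^2\eta$.

Now let $B'$ be disjoint from $B$, and condition on its parameters. By (b), $\|W_{B'}^{-1}\|\ge1/\eta$ only on $4|B'|$ intervals of $\beta$, each of length at most $2\eta$. On each interval, $W_B$ varies by at most $C_1\eta$. Hence
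\begin{multline}
\mathrm{Prob}\{\|W_B^{-1}\|,\|W_{B'}^{-1}\|\ge1/\eta\text{ for some }\beta\in I\}\\
\le C_1|B|^2|B'|\eta.
\label{weg}
\end{multline}

\emph{Scales.} Let $s_0$ be a large odd integer, and let $s_{j+1}$ be an odd integer nearest to $s_j^{3/2}$. Put $\mu_0=3$ and $\mu_{j+1}=\mu_j-8s_j^{-0.1}$, so that all $\mu_j\ge2$. Assume $\mu\ge5$. A cube $\Lambda$ of side $s_j$ is \emph{good} at $\beta$ if
\begin{equation}
\|(W_\Lambda^{-1})_{xx'}\|\le\exp(s_j^{0.9}-\mu_j|x-x'|)
\end{equation}
for all $x,x'\in\Lambda$. Otherwise it is \emph{bad}.

Suppose that $Wu=0$ on a good cube of side $s=s_j$. Let $x$ be a point of the cube at distance at least $s/2$ from the rest of the domain of $u$. Solving for $u$ in the cube and using (a) gives
\begin{align}
|u_x|&\le s^3e^{s^{0.9}}\sum_{|z-x|\ge s/2}e^{-\mu_j|x-z|}|u_z|\nonumber\\
&\le e^{-s^{0.9}}\sup_ze^{-\mu_{j+1}|x-z|}|u_z|.
\label{step}
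\end{align}

Let $P_j$ be the supremum, over pairs of disjoint cubes of side $s_j$, of the probability that both are bad at a common $\beta\in I$. We prove that $P_j\le s_j^{-40}$.

For $j=0$, take $J$ large. A Neumann series then shows that a cube is good if $\|W_{xx}^{-1}\|\le e^{\sqrt{s_0}}$ at all its sites. Equation (\ref{weg}) gives $P_0\le C_1s_0^6e^{-\sqrt{s_0}}\le s_0^{-40}$.

\emph{Induction.} Let $\Lambda$ have side $s_{j+1}$, and let its subcubes have side $s=s_j$. Call $\Lambda$ \emph{resonant} if $\|W_B^{-1}\|>e^{\sqrt s}$ for some intersection $B$ of $\Lambda$ with a union of at most four cubes of side $3s$. We claim that $\Lambda$ is good if it is not resonant and contains no four disjoint bad subcubes.

Fix $x'\in\Lambda$. Take a maximal disjoint family of bad subcubes and add one subcube containing $x'$. Triple each of them about its center and intersect it with $\Lambda$. Merge the resulting sets into clusters whenever they are within distance $s$ of each other. The diameters of the clusters sum to at most $15s$. Let $t(x)$ be the distance from $x'$ to $x$ when moves within a cluster are free. Then $t$ is 1-Lipschitz and constant on each cluster, and $t(x)\ge|x-x'|-15s$.

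Let $W_\Lambda u=f$ with $f$ supported at $x'$. Put $U_x=e^{\mu_{j+1}t(x)}|u_x|$ and $U=\max_xU_x$. A subcube that contains a point outside the clusters is good and misses $x'$. So Eq.~(\ref{step}) gives $U_x\le e^{-s^{0.9}}U$ outside the clusters. Inside a cluster $B$, solve for $u$ with $W_B^{-1}$. The other clusters are more than $s$ away, so (a) gives
\begin{equation}
U_x\le C_1s^3e^{\sqrt s}\left(|f|+e^{-s^{0.9}}U+e^{-s}U\right).
\end{equation}
It follows that $U\le2C_1s^3e^{\sqrt s}|f|$. Hence $W_\Lambda$ is invertible and $|u_x|\le e^{46s-\mu_{j+1}|x-x'|}|f|$. This proves the claim, since $46s\le s_{j+1}^{0.9}$.

If two disjoint cubes of side $s_{j+1}$ are bad at the same $\beta$, then both are resonant or one contains four disjoint bad subcubes. The latter event implies two independent pair events at scale $s$. Counting the choices and using Eq.~(\ref{weg}), we find
\begin{equation}
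P_{j+1}\le C_1s_{j+1}^{24}s^9e^{-\sqrt s}+2s_{j+1}^{12}P_j^2\le s_{j+1}^{-40}.
\end{equation}

\emph{Decay of modes.} By the Borel-Cantelli lemma, the following holds almost surely for every $x_0$ and all large $j$. At any $\beta\in I$ for which the cube of side $s_j$ centered at $x_0$ is bad, all such cubes centered in the shell $s_j\le|x-x_0|\le4s_{j+1}$ are good.

Let $u$ be a polynomially bounded solution of $W(\beta)u=0$ with $u_{x_0}\ne0$. By Eq.~(\ref{step}), the cube at $x_0$ is bad for all large $j$. So Eq.~(\ref{step}) holds throughout the shell, and we can iterate it until we leave the shell. Starting from $2s_j\le|x-x_0|\le2s_{j+1}$, this requires traveling at least $|x-x_0|/2$. Since $\mu_{j+1}\ge2$, we obtain $|u_x|\le e^{-|x-x_0|/2}$ for large $j$. These ranges cover all distant $x$. The field generated by $u$ through $\mathcal G$ decays exponentially as well.

\end{document}
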